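\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\Lset}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Exact adaptive testing in convolution models\\ with regular or irregular noise tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test $H_0:f=f_0$ against $\Lset_2$-separated alternatives of unknown smoothness, from a sample with density $f*g$ on the real line. The noise density $g$ is known and polynomially smooth of order $\sigma$. Butucea, Matias and Pouet found the adaptive rate over Sobolev classes up to constants, for heavy-tailed $f_0$ and under conditions on the derivatives of the Fourier transform of $g$. They left open the optimality of their rate over supersmooth classes.

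In a first part, we obtain the exact adaptive separation constant over both scales of classes, with a single test. The result covers every continuous null density in the interior of the classes, and every such noise whose tails are smoother than order $2\sigma$. The constant depends on the set $\{f_0>0\}$ and on the phase of the Fourier transform of $g$. In particular, the $\log\log\log n$ loss over supersmooth classes is unavoidable.

In a second part, we show that the order $2\sigma$ cannot be lowered. For every $f_0$ and every smaller order, there is a noise for which testing is faster by a power of $n$.

\medskip\noindent\textbf{R\'esum\'e.}
Nous d\'eterminons la constante exacte de s\'eparation adaptative pour le test d'ad\'equation en d\'econvolution, sur les classes de Sobolev et les classes super-r\'eguli\`eres, sans condition sur les queues de la densit\'e test\'ee. Nous montrons ensuite que l'ordre de r\'egularit\'e impos\'e aux queues du bruit ne peut pas \^etre abaiss\'e.
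\end{abstract}

\section{Introduction}

\subsection*{Convolution model}

We observe $Y_j=X_j+\varepsilon_j$, $1\le j\le n$, where all the $X_j$ and $\varepsilon_j$ are independent. The $X_j$ have an unknown density $f$ and the $\varepsilon_j$ have a known density $g$. Write $\hat h(u)=\int e^{iux}h(x)\,dx$ and $\Phi^g=\hat g$. The noise is always \textbf{polynomially smooth}:
\begin{equation}\label{poly}
\Phi^g(u)\ne0\ \text{ for all }u,\qquad |\Phi^g(u)|\sim c_g|u|^{-\sigma}\ \text{ as }|u|\to\infty,\qquad c_g>0,\ \sigma>1/2 .
\end{equation}
For $\tau=(\alpha,r,\beta)$, the class $\cF(\tau,L)$ consists of the densities $f$ such that
\[
\|f\|_\tau^2:=\frac1{2\pi}\int|\hat f(u)|^2|u|^{2\beta}e^{2\alpha|u|^r}du\le L .
\]
The aim is to test $H_0:f=f_0$ without knowing $\tau$ or $L$.

\subsection*{Adaptive tests in the convolution model}

In Gaussian white noise, Ermakov \cite{Erm} found the exact testing constant over Sobolev ellipsoids. Spokoiny \cite{Spo} proved that adaptation costs a power of $\log\log n$. The sharp form of this cost is in \cite[Chapter 7]{IS}, and adaptation to the radius is studied in \cite{JN}. Gaussian inverse problems are treated in \cite{ISS,SJ1}; in \cite{SJ1} a triple logarithm is shown to be unavoidable for supersmooth alternatives. Adaptive rates for testing uniformity from noisy data on the sphere and on the circle are obtained in \cite{LP,SJ2}.

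On the real line, tests in the convolution model go back to \cite{But,HBM}. The closest work is that of Butucea, Matias and Pouet \cite{BMP}, whose part on polynomial noise appeared as \cite{BMP2}. For $\sigma>1$, Theorem 1 of \cite{BMP} gives the adaptive rate
\[
\big(n/\sqrt{\log\log n}\big)^{-2\beta/(4\beta+4\sigma+1)}
\]
over Sobolev classes, up to unspecified constants. Its lower bound uses Assumptions (T) and (P), recalled below. Assumption (T) excludes Gaussian and compactly supported null densities, as does its polynomial variant in \cite[Remark 1]{BMP}. Over supersmooth classes, Theorem 2 of \cite{BMP} is an upper bound with a loss $(\log\log\log n)^{1/4}$, whose optimality is left open. We do not know of a later result that settles these points on the line.

Our first goal is the exact constant over both scales, with no tail condition on $f_0$. Two effects appear that are absent for direct observations and for a uniform null on a group. Because alternatives are nonnegative, the noise that falls outside $\{f_0>0\}$ does not contribute to the constant. Moreover, at a high frequency $u$ the noise translates the signal by an amount $a(u)$, determined by the phase of $\Phi^g$, and this translation enters the constant.

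Our second goal is to decide whether \eqref{poly} alone determines the rate. It does not. We identify the critical order of smoothness of the tails of $g$, and we show that neither (T) nor (P) can simply be deleted from Theorem 1 of \cite{BMP}.

\subsection*{Notation, definitions, assumptions}

Put $p_0=f_0*g$ and $b=4\sigma+1$. We write $\pr_f,\esp_f$ for the law of the sample and its expectation, and $\pr_0,\esp_0$ when $f=f_0$. We consider two parameter sets $\cT$.
\begin{itemize}
\item \textbf{Sobolev case:} $\alpha=r=0$ and $\beta\in[\underline\beta,\bar\beta]$, with $0<\underline\beta<\bar\beta$. Here $\ell_n=\log n$.
\item \textbf{Supersmooth case:} $\cT=[\underline\alpha,\bar\alpha]\times[\underline r,\bar r]\times[\underline\beta,\bar\beta]$, with $0<\underline\alpha\le\bar\alpha$, $0<\underline r<\bar r$ and $0\le\underline\beta\le\bar\beta$. Here $\ell_n=\log\log n$.
\end{itemize}
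In both cases $z_n=\sqrt{2\log\ell_n}$. Throughout, $f_0$ is interior to the classes, meaning that $L_\tau:=L-\|f_0\|_\tau^2$ satisfies $\inf_{\cT}L_\tau>0$. Since $f_0,g\in\Lset_2$, the density $p_0$ is bounded and continuous.

Given radii $\psi_{n,\tau}$ and $\cC>0$, the risk of a test $\Delta$ is
\[
\gamma_n(\Delta,\cC)=\pr_0(\Delta=1)+\sup\big\{\pr_f(\Delta=0):\ \tau\in\cT,\ f\in\cF(\tau,L),\ \|f-f_0\|_2^2\ge\cC\psi_{n,\tau}^2\big\}.
\]
We call $\psi_{n,\tau}$ the \emph{exact adaptive rate}, attained by $\Delta_n^\star$, if
\begin{align}
\gamma_n(\Delta_n^\star,\cC)&\to0\quad\text{for every }\cC>1,\label{up}\\
\inf_\Delta\gamma_n(\Delta,\cC)&\to1\quad\text{for every }\cC<1.\label{low}
\end{align}

\noindent\textbf{Assumption (N).} There is an open set $S$ such that $f_0=0$ almost everywhere outside $S$, and $f_0$ is bounded away from zero on each compact subset of $S$.

\medskip
Every continuous $f_0$ satisfies (N), with $S=\{f_0>0\}$. Hence (N) is automatic in the supersmooth case and when $\bar\beta>1/2$.

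\medskip
\noindent\textbf{Assumption (R)} (Regular noise tails). We have $g=g_1+g_2$, where $g_1,g_2\ge0$, $g_1$ has compact support, and
\begin{equation}\label{R}
\|g_2-g_2*\varrho_W\|_1=o(W^{-2\sigma}),\qquad W\to\infty,
\end{equation}
for some $\varrho\in C_c^\infty$ with $\int\varrho=1$. Here $\varrho_W=W\varrho(W\cdot)$.

\medskip
Every compactly supported noise satisfies (R). Taking $\varrho$ with enough vanishing moments shows that (R) also holds if, outside a compact set, $g$ has integrable derivatives up to an order larger than $2\sigma$. Laplace and gamma densities are examples.

In place of (R) we also allow the pair of assumptions used in \cite{But,BMP}.

\medskip
\noindent\textbf{Assumption (T).} $f_0(x)\ge c_0/(1+x^2)$ for some $c_0>0$.

\smallskip
\noindent\textbf{Assumption (P).} $\Phi^g\in C^3$ and $(\Phi^g)^{(k)}(u)=O(|u|^{-\sigma-k})$ as $|u|\to\infty$, for $k=1,2$.

\subsection*{Roadmap}

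Section~\ref{sec:reg} describes the test and gives the exact rates. Section~\ref{sec:irr} shows that the order in (R) is sharp. Section~\ref{sec:U} states a deviation inequality used in both the upper and the lower bound. The theorems are proved in Section~\ref{sec:proofs}, and the technical statements in the Appendix.

\section{Noise with regular tails}\label{sec:reg}

In this section we assume (N), and either (R) or both (T) and (P). We begin with the translation produced by the noise, known in signal processing as the group delay.

\begin{proposition}\label{prop:delay}
There is a bounded, even, measurable function $a$ such that, for every $t\in\R$,
\[
\Phi^g(u+t)/\Phi^g(u)-e^{ita(u)}\to0,\qquad|u|\to\infty .
\]
All limit points of $a(u)$ as $|u|\to\infty$ belong to $\supp g$.
\end{proposition}

For a weight function $w$, define
\[
V(t)=\int_Sp_0^2(x+t)\,dx,\qquad \Omega(u)=\frac{V(a(u))}{|\Phi^g(u)|^4},\qquad v(w)=\Big(\frac1\pi\int w^2\,\Omega\Big)^{1/2}.
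\]
Since $p_0>0$ on $S+\supp g$, the continuous function $V$ is positive on $\supp g$. Thus $\Omega(u)\asymp|u|^{4\sigma}$ for large $|u|$.

In the usual examples, $V(a(u))$ has a limit $V_0$. If $f_0>0$ almost everywhere, then $V_0=\|p_0\|_2^2$. If the noise is symmetric or satisfies (P), then $\Phi^g(u+t)/\Phi^g(u)\to1$, so that $a(u)\to0$ and
\[
V_0=\int_Sp_0^2 .
\]

We now construct the test. For an even, continuous, compactly supported real function $m$ and $U>0$, define kernels by
\[
\hat J_U(u)=m(u/U),\qquad \hat K_U(u)=m(u/U)/\Phi^g(u).
\]
For $D\in\{S,\R\}$, put
\[
T(D,m,U)=\binom n2^{-1}\sum_{i<k}\int_D\big(K_U(x-Y_i)-J_U*f_0(x)\big)\big(K_U(x-Y_k)-J_U*f_0(x)\big)dx .
\]
Let $\cM=\{m_1,m_2,\dots\}$ be the set of nonzero such functions that take values in $[0,1]$ and are piecewise linear with finitely many vertices, all rational. Put $\epsilon_n=1/\log\log\log n$, for $n$ large. Let $t_{D,l,j}$ be the smallest number satisfying
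\begin{equation}\label{level}
\pr_0\big(T(D,m_l,2^j)>t_{D,l,j}\big)\le\frac{\epsilon_n}{8\,l^2\,j\log^2j}.
\end{equation}
The test $\Delta_n^\star$ rejects when $T(D,m_l,2^j)>t_{D,l,j}$ for some $D\in\{S,\R\}$, $l\le n$ and $2\le j\le\log_2n$. Calibration by null quantiles is as in \cite{FL}. The test uses only $f_0$ and $g$, and does not depend on $\cT$ or $L$.

\bigskip
In the Sobolev case, we use the weights of Ermakov \cite{Erm} and set
\begin{equation}\label{psi1}
\psi_{n,\tau}^2=\min_{U\ge1}\Big\{L_\tau U^{-2\beta}+\frac{\sqrt{2\log\log n}}{n}\;v\big((1-|\cdot/U|^{2\beta})_+\big)\Big\}.
\end{equation}
Let $U_\tau$ be a minimizer and $w_\tau(u)=(1-|u/U_\tau|^{2\beta})_+$.

\begin{theorem}\label{th:sob}
Assume (N), and either (R) or both (T) and (P). In the Sobolev case, \eqref{psi1} is the exact adaptive rate and $\Delta_n^\star$ attains it. If $V(a(u))\to V_0$, then, uniformly in $\tau$,
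\[
\psi_{n,\tau}^2\sim\frac{4\beta+b}{b}\;L_\tau^{\,b/(4\beta+b)}
\left(\frac{2bV_0}{\pi c_g^4(2\beta+b)(4\beta+b)}\;\frac{\log\log n}{n^2}\right)^{2\beta/(4\beta+b)}.
\]
\end{theorem}

Applied on a short interval ending at $\bar\beta$, this contains the lower bound of \cite[Theorem 1]{BMP}. For a compactly supported $f_0$ and Laplace noise, $V_0$ is strictly smaller than $\|p_0\|_2^2$, the factor in the variance of the statistic of \cite{But,BMP}.

\bigskip
In the supersmooth case, set
\begin{equation}\label{psi2}
U_\tau=\Big(\frac{\log n}{2\alpha}\Big)^{1/r},\qquad w_\tau=1_{[-U_\tau,U_\tau]},\qquad
\psi_{n,\tau}^2=\frac{\sqrt{2\log\log\log n}}{n}\;v(w_\tau).
\end{equation}

\begin{theorem}\label{th:sup}
Assume either (R) or both (T) and (P). In the supersmooth case, \eqref{psi2} is the exact adaptive rate and the same test $\Delta_n^\star$ attains it. If $V(a(u))\to V_0$, then, uniformly in $\tau$,
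\[
\psi_{n,\tau}^2\sim\frac2{c_g^2}\sqrt{\frac{V_0}{\pi b}}\;\Big(\frac{\log n}{2\alpha}\Big)^{b/(2r)}\frac{\sqrt{\log\log\log n}}{n}.
\]
\end{theorem}

The loss $(\log\log\log n)^{1/4}$ of \cite[Theorem 2]{BMP} is therefore unavoidable.

\section{Noise with irregular tails}\label{sec:irr}

One might expect the rate of Theorem~\ref{th:sob} to hold under \eqref{poly} alone. This fails for every null density.

\begin{theorem}\label{th:irr}
Consider the Sobolev case with any $f_0$, and let $1/2<\sigma<s<2\sigma$. There is a density $g$ that satisfies \eqref{poly}, and (R) with $O(W^{-s})$ on the right of \eqref{R}, for which $\inf_\Delta\gamma_n(\Delta,1)\to0$ with the radii
\[
\psi_{n,\tau}=(\log n)\,n^{-2\beta/(4\beta+2s+1)} .
\]
If $s>\sigma+2$ and $\int e^{c|x|}f_0(x)\,dx<\infty$ for some $c>0$, then $g$ can be chosen to satisfy (P) as well.
\end{theorem}

Since $2s<4\sigma$, these radii are smaller than those of Theorem~\ref{th:sob} by a power of $n$. A Cauchy null shows that the lower bound of \cite[Theorem 1]{BMP} is false without (P). A Gaussian null shows that it is false without (T) when $\sigma>2$.

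We do not treat the borderline order $O(W^{-2\sigma})$ in \eqref{R}. Nor do we find the exact rate for the discontinuous null densities that violate (N).

\section{Auxiliary result: deviations of $U$-statistics of order 2}\label{sec:U}

As in \cite{Hall,BMP}, we view a degenerate $U$-statistic as a martingale. We then use an exponential inequality, which needs only an upper bound on the variance. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:U}
Let $\xi_1,\dots,\xi_n$ be bounded i.i.d.\ vectors in a real separable Hilbert space, with covariance operator $\Gamma$. Put $\mu=\|\esp\xi_1\|^2$ and $T=\binom n2^{-1}\sum_{i<k}\langle\xi_i,\xi_k\rangle$. Then $\esp T=\mu$ and
\begin{equation}\label{var}
\var T\le4\|\Gamma\|_{\HS}^2/n^2+4\|\Gamma\|\mu/n .
\end{equation}
Suppose further that $U\to\infty$, $U\le n$, $v^2\asymp U$ and
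\[
\|\xi_1\|^2\le CU,\qquad\|\Gamma\|\le C,\qquad n\mu\le U^{3/4},\qquad2\|\Gamma\|_{\HS}^2\le(1+o(1))v^2 .
\]
Then, for each sign and uniformly in $1\le x\le\log U$,
\begin{equation}\label{dev}
\pr\big(\pm(T-\mu)\ge xv/n\big)\le e^{-(1-o(1))x^2/2}+O(U^{-1/8}).
\end{equation}
\end{proposition}

\section{Proofs}\label{sec:proofs}

Constants $C$ may change from line to line. All estimates are uniform in $\tau$. To check this it suffices, by compactness, to argue along convergent sequences $\tau_n$.

Put $v_\tau=v(w_\tau)$. Since $\Omega(u)\asymp|u|^{4\sigma}$, the Sobolev minimizer satisfies $U_\tau\asymp(n/z_n)^{2/(4\beta+b)}$. In both cases, for large $n$,
\begin{equation}\label{orders}
\log U_\tau\asymp\ell_n,\qquad U_\tau\le n,\qquad v_\tau\asymp U_\tau^{b/2},\qquad\psi_{n,\tau}^2\asymp z_nU_\tau^{b/2}/n .
\end{equation}
If $V(a(u))\to V_0$, then $\Omega(u)\sim V_0c_g^{-4}|u|^{4\sigma}$. The explicit formula in Theorem~\ref{th:sup} follows at once. The one in Theorem~\ref{th:sob} follows by minimizing \eqref{psi1}, using
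\[
\int(1-|t|^{2\beta})_+^2|t|^{4\sigma}dt=\frac{16\beta^2}{b(2\beta+b)(4\beta+b)} .
\]

A bounded function is identified with the operator of multiplication by it. We write $[\varphi]$ for the operator that multiplies Fourier transforms by $\varphi$. Let $e_u(x)=e^{-iux}$. For a bounded operator $P$, $q\in\Lset_2\cap\Lset_\infty$ and bounded $\varphi$,
\begin{equation}\label{HS}
\|Pq[\varphi]\|_{\HS}^2=\frac1{2\pi}\int|\varphi(u)|^2\,\|P(qe_u)\|_2^2\,du .
\end{equation}
To see this, apply the adjoint to an orthonormal basis and use Plancherel's formula.

Let $\theta=\Phi^g/|\Phi^g|$. We say that a family $\varphi_U$ has \emph{type} $(m,k)$ if $m$ is real, bounded and uniformly continuous, $k\in\{-1,0,1\}$, and
\[
\sup_u|\varphi_U(u)-m(u/U)\theta(u)^k|\to0,\qquad U\to\infty .
\]
For example, $U^{-\sigma}\hat K_U$ has type $(c_g^{-1}|t|^\sigma m(t),-1)$. The next two lemmas are proved in the Appendix. The first is a limit formula of Szeg\H{o} type.

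\begin{lemma}\label{lem:sz}
Let $P_U$ be a product of a fixed number of factors, each a fixed bounded function or an operator $[\varphi_U]$ having a type. Assume that the rightmost factor is of the second kind, with $\varphi_U=0$ outside $[-CU,CU]$. Form $P_{U,u}$ by replacing each factor of type $(m,k)$ with the map $\phi\mapsto m(u/U)\,\phi(\cdot-ka(u))$. Then
\[
\int\Big|\|P_U(p_0e_u)\|_2^2-\|P_{U,u}\,p_0\|_2^2\Big|\,du=o(U).
\]
\end{lemma}

\begin{lemma}\label{lem:T}
Fix $m\neq0$, let $U\to\infty$ with $U\le n$, and let the $Y_i$ be i.i.d.\ with a density $q\le C$. Then $T=T(D,m,U)$ satisfies
\[
\mu:=\esp T=\|1_D\,K_U*(q-p_0)\|_2^2,\qquad\var T\le C\big(U^b/n^2+U^{2\sigma}\mu/n\big).
\]
If $\|q-p_0\|_2\to0$ and $n\mu\le U^{2\sigma+3/4}$, then \eqref{dev} holds. One may take $v=v(m^2(\cdot/U))$ for $D=S$, and $v=C_mU^{b/2}$ for $D=\R$.
\end{lemma}

For $f\in\cF(\tau,L)$ we have $\|f*g\|_\infty\le\|f\|_2\|g\|_2\le C$. So the lemma applies under $\pr_f$, with $\mu=\|1_D\,J_U*(f-f_0)\|_2^2$.

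\begin{proof}[\textbf{Proof of Theorems~\ref{th:sob} and~\ref{th:sup} (Upper bound)}]
Summing \eqref{level} shows that the first-type error is at most $\epsilon_n$.

Fix $D$ and $l$, and let $j\asymp\ell_n$ with $2^j\le n$. The level in \eqref{level} is $\ell_n^{-1+o(1)}$. For any $\eta>0$, Lemma~\ref{lem:T} with $x=(1+\eta)z_n$ gives a tail probability of at most $\ell_n^{-(1+\eta)^2+o(1)}$. Hence $t_{D,l,j}\le(1+o(1))z_nv/n$, with $v$ as in that lemma. By Chebyshev's inequality, the power tends to one whenever one such statistic satisfies, for a fixed $\eta>0$,
\begin{equation}\label{detect}
\esp_fT(D,m_l,2^j)\ge(1+\eta)z_nv/n .
\end{equation}

Take any sequence of alternatives $f=f_0+h\in\cF(\tau,L)$ with $\|h\|_2^2\ge\cC\psi_{n,\tau}^2$, where $\cC>1$. It suffices to obtain \eqref{detect} along a subsequence. Let $U=2^j\in(U_\tau/2,U_\tau]$. We may assume that $\tau$, $U_\tau/U$ and $\|h\|_2$ converge. Fix $\eta>0$ with $(1-2\eta)\cC>(1+\eta)^2$.

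There is then a fixed $m\in\cM$ such that, for large $n$,
\[
m^2(u/U)\ge w_\tau(u),\qquad v(m^2(\cdot/U))\le(1+\eta)v_\tau .
\]
In the supersmooth case we also require $m(u/U)=1$ for $|u|\le(1+\delta)U_\tau$, with a small fixed $\delta>0$.

Let $B_\tau=L_\tau U_\tau^{-2\beta}$ in the Sobolev case and $B_\tau=0$ otherwise, so that $\psi_{n,\tau}^2=B_\tau+z_nv_\tau/n$. We claim that
\begin{equation}\label{bias}
\|h\|_2^2-\|J_U*h\|_2^2\le(1+o(1))B_\tau+o(\|h\|_2^2).
\end{equation}
In the supersmooth case the left side is at most $4Ln^{-(1+\delta)^r}=o(1/n)$. In the Sobolev case it is at most $U_\tau^{-2\beta}\|h\|_\tau^2\le4LU_\tau^{-2\beta}$, which is enough if $\lim\|h\|_2>0$. If $\|h\|_2\to0$, use
\[
\|h\|_\tau^2=\|f\|_\tau^2-\|f_0\|_\tau^2-2\langle f_0,h\rangle_\tau\le L_\tau+o(1).
\]
Indeed, the frequencies $|u|\le R$ contribute $O(R^{\bar\beta}\|h\|_2)$ to the scalar product. By Cauchy--Schwarz, the others contribute an amount that tends to zero as $R\to\infty$, uniformly in $n$. This proves \eqref{bias}.

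It remains to control the energy outside $S$. This is where we use $f\ge0$.

\begin{lemma}\label{lem:pos}
Fix $m\in\cM$. There are a constant $C$ and numbers $\eta_A$, tending to $0$ as $A\to\infty$, with the following property. For each fixed $A\ge1$, uniformly over densities $f=f_0+h\in\Lset_2$ and $U\in[U_\tau/2,U_\tau]$,
\[
\|1_{S^c}\,J_U*h\|_2^2\le\eta_A\|h\|_2^2+CA\int_{|u|\le UA^{-3/4}}|\hat h|^2+o(\psi_{n,\tau}^2).
\]
\end{lemma}

Let $A$ be a power of $16$ and $W=UA^{-3/4}$. Fix an element of $\cM$ equal to $1$ on $[-1,1]$, and consider its statistic with $D=\R$ at frequency $W$. Since $b>3$, either this statistic satisfies \eqref{detect} along a subsequence, or, for large $n$,
\[
\int_{|u|\le W}|\hat h|^2\le Cz_nW^{b/2}/n\le CA^{-9/8}\psi_{n,\tau}^2,
\]
with $C$ independent of $A$. In the first case we are done. In the second, Lemma~\ref{lem:pos} with $A$ large gives $\|1_{S^c}J_U*h\|_2^2\le\eta\|h\|_2^2$. Together with \eqref{bias}, this yields
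\[
\esp_fT(S,m,U)\ge(1-2\eta)\|h\|_2^2-(1+o(1))B_\tau\ge(1+\eta)^2z_nv_\tau/n .
\]
So \eqref{detect} holds, and \eqref{up} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:pos}}]
Put $G=J_U*h$ and $d=A/U$. Partition $\R$ into intervals $I$ of length $d$, and call $I$ \emph{thin} if $|I\setminus S|\le d/A^2$. We have
\[
\sup_IG^2\le C\int_I(UG^2+U^{-1}G'^2),\qquad\|G'\|_2\le CU\|h\|_2 .
\]
Hence the thin intervals contribute at most $C\|h\|_2^2/A$ to $\|1_{S^c}G\|_2^2$.

Let $N_0$ be the union of the other intervals, and $N_i$ its closed $id$-neighbourhood. With $\bar J=|J_U|1_{[-d,d]}$, we have on $N_0$
\[
|G|\le\bar J*(f1_{N_1})+\bar J*(f_01_{N_1})+(|J_U|-\bar J)*|h| .
\]
As $J_1\in\Lset_1$, the last two terms have norms at most $C\|f_01_{N_1}\|_2$ and $\|h\|_2\int_{|x|>A}|J_1|$.

For the first term, take an even $\phi\in C_c^\infty([-2,2])$ with $\phi\ge0$ and $\phi=1$ on $[-3/2,3/2]$. Put $\phi_d=\phi(\cdot/d)$. Pointwise,
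\[
\bar J*\bar J\le CU1_{[-2d,2d]}\le CUd^{-1}\phi_d*\phi_d,
\]
\[
0\le\phi_d*(f1_{N_1})\le1_{N_3}\,(\phi_d*f)\le|\phi_d*h|+\phi_d*(f_01_{N_5}).
\]
Since $f\ge0$, these inequalities give
\[
\|\bar J*(f1_{N_1})\|_2^2\le CUd^{-1}\|\phi_d*(f1_{N_1})\|_2^2\le CA\int|\hat\phi(d\,u)|^2|\hat h(u)|^2du+CA\|f_01_{N_5}\|_2^2 .
\]
For $|u|>UA^{-3/4}$ we have $d|u|>A^{1/4}$, so $A|\hat\phi(d\,u)|^2\le C/A$. It remains to show that $\|f_01_{N_5}\|_2^2=o(\psi_{n,\tau}^2)$.

Let $I$ be an interval that is not thin, and $I^*$ its $5d$-neighbourhood. Then $f_0$ vanishes on a fraction at least $1/(11A^2)$ of $I^*$. The Remez inequality \cite[Section 5.1]{BE} gives
\[
\sup_{I^*}|P|\le(4|I^*|/|E|)^M\sup_E|P|
\]
for polynomials $P$ of degree at most $M$ and measurable $E\subset I^*$. Apply it with $E$ the part of $I^*\setminus S$ where $P^2$ is at most twice its average over $I^*\setminus S$. For $M\ge1$ we get $\|P\|_{\Lset_2(I^*)}\le C_A^M\|P\|_{\Lset_2(I^*\setminus S)}$, and therefore
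\[
\|f_0\|_{\Lset_2(I^*)}\le(1+C_A^M)\|f_0-P\|_{\Lset_2(I^*)} .
\]

Let $W=2U_\tau$ and $f_1=[1_{|u|\le W}]f_0$. Let $P$ be the Taylor polynomial of degree $M-1$ of $f_1$ at the left end of $I^*$. Young's inequality gives
\[
\|f_1-P\|_{\Lset_2(I^*)}\le(11d)^M\|f_1^{(M)}\|_{\Lset_2(I^*)}/M! .
\]
Sum over $I$, use $dW\le4A$ and enlarge $C_A$ to obtain
\[
\|f_01_{N_5}\|_2^2\le C_A^M\Big(\int_{|u|>W}|\hat f_0|^2+\frac1{M!^2}\int_{|u|\le W}|u/W|^{2M}|\hat f_0|^2\Big).
\]
In the Sobolev case, fix $M>\bar\beta$. By dominated convergence the bound is $o(W^{-2\bar\beta})=o(\psi_{n,\tau}^2)$. In the supersmooth case the bracket is $O(n^{-2^r}+M!^{-2})$. Taking $M=\lceil\delta\log n\rceil$ with $\delta=\delta(A)$ small makes the bound $o(1/n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{th:sob} and~\ref{th:sup} (Lower bound)}]
The outline comes from the Gaussian theory \cite{Erm,IS,JN,Spo}: take Gaussian priors, average over a grid of smoothness values, and truncate the likelihood ratios. Here the priors must also be localized in $S$ and follow the phase of the noise.

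If $\chi\in C_c^\infty$ and $\zeta\in\Lset_2$, the Cauchy--Schwarz inequality gives, for every $k$,
\begin{equation}\label{leak}
|\widehat{\chi\zeta}(u)|\le C_k\big(1+\operatorname{dist}(u,\supp\hat\zeta)\big)^{-k}\|\zeta\|_2 .
\end{equation}
The tail assumptions enter through the next lemma, proved in the Appendix. We use the convention $0/0=0$.

\begin{lemma}\label{lem:tail}
We can write $g=g_1+g_2$ with $g_1,g_2\ge0$, $g_1$ compactly supported and $\hat g_2(u)=o(|u|^{-\sigma})$, in such a way that for each $\chi\in C_c^\infty(S)$,
\[
\big\|p_0^{-1/2}\,((\chi\zeta)*g_2)\big\|_2=o(W^{-\sigma})\,\|\zeta\|_2,\qquad W\to\infty,
\]
uniformly over $\zeta\in\Lset_2$ with $\hat\zeta=0$ on $(-W,W)$.
\end{lemma}

\emph{Step 1: the priors.}
Fix $\cC<c<1$ and $\eta\in(0,1/4)$ with $(1-2\eta)c>\cC$ and $c^2(1+8\eta)<1$. We restrict $\tau$ to a short segment. It is $\beta\in[\underline\beta,\underline\beta+\delta']$ in the Sobolev case. In the supersmooth case it is $r\in[\underline r,\underline r+\delta']$, with $\underline r+\delta'<\bar r$ and $\alpha,\beta$ fixed.

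Choose $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$, and an even continuous $m\ge0$ supported in $\{\delta\le|t|\le1-\delta\}$. Put
\[
m_\tau=m(\cdot/U_\tau),\qquad\Omega_\chi(u)=|\Phi^g(u)|^{-4}\int\chi^2(x)\,p_0^2(x+a(u))\,dx .
\]
We make these choices so that, on the segment and for large $n$,
\begin{equation}\label{approx}
m_\tau^2\le w_\tau,\qquad\int m_\tau^{2k}\,\Omega_\chi\ge(1-\eta)\int w_\tau^k\,\Omega\quad(k=1,2).
\end{equation}
This is possible because $a$ is bounded, $\Omega(u)\asymp|u|^{4\sigma}$, and $(1-|t|^{2\beta})_+$ is continuous and nondecreasing in $\beta$.

Write $U=U_\tau$ and $\psi=\psi_{n,\tau}$. Set $\lambda^2=2cz_n/(nv_\tau)$ and $\mu_*=cz_nv_\tau/n$. Then
\begin{equation}\label{ident}
\frac{\lambda^2}{2\pi}\int w_\tau^2\,\Omega=\mu_*,\qquad
\frac{\lambda^2}{2\pi}\int w_\tau\Omega=c\psi^2,\qquad
\frac{\lambda^2}{2\pi}\int|u|^{2\beta}w_\tau\Omega=cL_\tau,
\end{equation}
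the last identity being for the Sobolev case only. The first is the definition of $v_\tau$. The last says that the derivative in $U^{-2\beta}$ of the expression in \eqref{psi1} vanishes at the minimizer. The second follows from $w_\tau=w_\tau^2+|u/U|^{2\beta}w_\tau$ in the Sobolev case, and from $w_\tau=w_\tau^2$ in the other.

Let $\Xi$ be a real Gaussian white noise, and define
\[
\varphi=\frac{m_\tau}{\Phi^g|\Phi^g|},\qquad B=\lambda[\varphi]p_0,\qquad\zeta=B\Xi,\qquad h=\chi\zeta,\qquad f_h=f_0+h-f_0\int h .
\]
These random functions are real, and $\hat\zeta$ is supported in $\{\delta U\le|u|\le(1-\delta)U\}$. The family $U^{-2\sigma}\varphi$ has type $(c_g^{-2}|t|^{2\sigma}m(t),-1)$. By \eqref{orders} and \eqref{HS},
\begin{equation}\label{B}
\|B\|^2\le C\psi^2/U,\qquad\|B\|_{\HS}^2\le C\psi^2 .
\end{equation}

\emph{Step 2: concentration.}
If $\|P\|\le C$, then $\|P\zeta\|_2^2$ has mean $\|PB\|_{\HS}^2$ and variance at most $2\|PB\|^2\|PB\|_{\HS}^2\le C\psi^4/U$. Lemma~\ref{lem:sz} and \eqref{HS} give, up to errors $o(\psi^2)$,
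\[
\esp\|h\|_2^2=\frac{\lambda^2}{2\pi}\int m_\tau^2\,\Omega_\chi,\qquad
\esp\|1_S\,J_U*h\|_2^2=\frac{\lambda^2}{2\pi}\int m_\tau^4\,\Omega_\chi,
\]
and, in the Sobolev case,
\[
\esp\big\|[\min(|u/U|,2)^\beta]h\big\|_2^2=\frac{\lambda^2}{2\pi}\int|u/U|^{2\beta}m_\tau^2\,\Omega_\chi .
\]
By \eqref{leak}, the frequencies $|u|>2U$ contribute negligibly to the Sobolev norm of $h$.

Next, $\sup_x\esp\zeta(x)^2\le C\psi^2$ and $\esp\|\zeta\|_2^2\le C\psi^2$, so $\esp\|\zeta\|_k^k\le C_k\psi^k$ for all $k\ge2$. Since $\hat\zeta$ is supported in $[-U,U]$, Young's inequality gives $\|\zeta\|_\infty\le CU^{1/k}\|\zeta\|_k$. As $U^{1/k}\psi\to0$ for large $k$, we get $\|\zeta\|_\infty\to0$ in probability.

Combining these facts with \eqref{approx} and \eqref{ident}, we find an event $G_\tau$ of probability $1-o(1)$ on which
\begin{equation}\label{good}
\begin{gathered}
\|\zeta\|_2\le C\psi,\qquad|h|\le o(1)f_0,\qquad\|h\|_2^2\ge(1-2\eta)c\psi^2,\\
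(1-\eta-o(1))\mu_*\le\|1_S\,J_U*h\|_2^2\le(1+o(1))\mu_*,
\end{gathered}
\end{equation}
and, in the Sobolev case, $\|h\|_\tau^2\le cL_\tau+o(1)$. On $G_\tau$, \eqref{leak} gives $|\int h|\le C_kU^{-k}\psi$. Thus $f_h$ is a density, and $\|f_h-f_0\|_2^2\ge\cC'\psi^2$ for a fixed $\cC'>\cC$.

\emph{Step 3: membership in the class.}
We work on $G_\tau$. In the Sobolev case, split $\langle f_0,h\rangle_\tau$ at $|u|=\delta U/2$. The low frequencies contribute $o(1)$ by \eqref{leak}, and the high ones contribute $o(1)$ because $\int|u|^{2\bar\beta}|\hat f_0|^2<\infty$. Hence $\|f_h\|_\tau^2\le\|f_0\|_\tau^2+cL_\tau+o(1)\le L$.

In the supersmooth case we modify $f_h$. Here $f_0$ is smooth, so $\chi/f_0\in C_c^\infty$. Put
\[
\xi=[1_{|u|\le(1-\delta/2)U}](h/f_0),\qquad\tilde f_h=f_0\Big(1+\xi-\int f_0\xi\Big).
\]
By \eqref{leak} and \eqref{orders}, $\|\xi-h/f_0\|_\infty=o(n^{-1/2})$. Thus $\tilde f_h$ is a density and $|\tilde f_h-f_h|\le o(n^{-1/2})f_h$. The $\chi^2$-divergence between these densities is $o(1/n)$, so $\pr_{\tilde f_h}$ and $\pr_{f_h}$ are at total variation distance $o(1)$. Also $\|\tilde f_h-f_0\|_2^2\ge\cC\psi^2$.

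For $|t|\le(1-\delta/2)U$ we have $|u+t|\le\max\{(1-\delta/4)U,\,5|u|/\delta\}$. Since $r$ stays bounded away from $\bar r$, it follows that $\|f_0e_t\|_\tau^2\le CU^{2\beta}n^{(1-\delta/4)^r}$. Minkowski's inequality then gives
\[
\|f_0\xi\|_\tau^2\le\Big(\frac1{2\pi}\int|\hat\xi(t)|\,\|f_0e_t\|_\tau\,dt\Big)^2\le CU^{2\beta+1}\psi^2\,n^{(1-\delta/4)^r}\to0 .
\]
So $\tilde f_h\in\cF(\tau,L)$. In both cases it is now enough to prove that the laws $\pr_{f_h}$ cannot be distinguished from $\pr_0$.

\emph{Step 4: the information in one observation.}
Define $X\phi=p_0^{-1/2}\,((\chi B\phi)*g)$. We claim that
\begin{equation}\label{X}
n\|X\|^2\le Cz_nU^{-1/2},\qquad n\|X\|_{\HS}^2\le Cz_nU^{1/2},\qquad n^2\|X^*X\|_{\HS}^2\le(2+o(1))c^2z_n^2 .
\end{equation}
The continuous function $p_0$ is positive on the compact set $E=\supp\chi+\supp g_1$, so $\omega=p_0^{-1/2}1_E$ is bounded. Let $\kappa$ be even and continuous, equal to $0$ near $0$ and to $1$ for $|t|\ge\delta/2$. Put $\varphi_1(u)=\kappa(u/U)\Phi^g(u)$. Then $U^\sigma\varphi_1$ has type $(c_g\kappa(t)|t|^{-\sigma},1)$, and
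\[
\hat g_1-\varphi_1=(1-\kappa(\cdot/U))\hat g_1-\kappa(\cdot/U)\hat g_2 .
\]
By \eqref{leak} and Lemma~\ref{lem:tail}, whenever $\hat\zeta=0$ on $(-\delta U,\delta U)$,
\begin{equation}\label{loc}
\big\|p_0^{-1/2}((\chi\zeta)*g)-\omega[\varphi_1]\chi\zeta\big\|_2=o(U^{-\sigma})\|\zeta\|_2,\qquad\|\omega[\varphi_1]\chi\|\le CU^{-\sigma}.
\end{equation}
With \eqref{B}, this proves the first two bounds in \eqref{X}. It also gives $\|X^*X-X_1^*X_1\|_{\HS}=o(z_n/n)$, where $X_1=\omega[\varphi_1]\chi B$. Now
\[
X_1^*X_1=\lambda^2\,p_0[\bar\varphi]\chi[\bar\varphi_1]\,\omega^2\,[\varphi_1]\chi[\varphi]\,p_0 .
\]
Replace the four multipliers by translations, as in Lemma~\ref{lem:sz}. Up to scalar factors, the function $p_0$ is then mapped to $p_0(y)\chi^2(y-a(u))1_E(y)$, whose squared norm is at most $V(a(u))$. Hence
\[
\|X_1^*X_1\|_{\HS}^2\le\frac{\lambda^4}{2\pi}\int m_\tau^4\,\Omega+o(\lambda^4U^b)\le(1+o(1))\frac{\lambda^4v_\tau^2}2,
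\]
which completes the proof of \eqref{X}.

\emph{Step 5: the mixture.}
Take $N=\lfloor\ell_n/\log\ell_n\rfloor$ equally spaced points of the segment, and index the preceding objects by these points. For two distinct points, the larger frequency $U_\tau$ exceeds the smaller by a factor at least $\ell_n^{c'}$, for some $c'>0$. Let $\esp_h$ denote the prior expectation, put $T_\tau=T(S,m,U_\tau)$, and define
\[
\Lambda_\tau=1\{T_\tau\le(1+\eta)\mu_*\}\;\esp_h\Big[1_{G_\tau}\frac{d\pr_{f_h}}{d\pr_0}\Big],\qquad\bar\Lambda=\frac1N\sum_\tau\Lambda_\tau .
\]
Lemma~\ref{lem:T}, \eqref{good} and Chebyshev's inequality give $\esp_0\Lambda_\tau\to1$. By Step 3, every test satisfies
\[
\gamma_n(\Delta,\cC)\ge\esp_0[\Delta+(1-\Delta)\bar\Lambda]-o(1)\ge1-\esp_0|\bar\Lambda-1|-o(1).
\]
It therefore suffices to prove $\esp_0\bar\Lambda^2\le1+o(1)$.

Draw $h,h'$ independently from the priors at $\tau,\tau'$, and put $p=f_h*g$ and $p'=f_{h'}*g$. Let $\Pi$ be the projection onto the orthogonal complement of $\sqrt{p_0}$. Then
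\[
\nu:=\int\frac{(p-p_0)(p'-p_0)}{p_0}=\langle\Pi X_\tau\Xi,\Pi X_{\tau'}\Xi'\rangle .
\]
Let $s_k$ be the singular values of $X_\tau^*\Pi X_{\tau'}$. By \eqref{X}, $n\max_ks_k\to0$. So for $t=1,2$,
\begin{equation}\label{mgf}
\esp e^{tn\nu}=\prod_k(1-t^2n^2s_k^2)^{-1/2}\le\exp\Big\{(1+o(1))\frac{t^2n^2}2\|X_\tau^*\Pi X_{\tau'}\|_{\HS}^2\Big\}.
\end{equation}
If $U_\tau<U_{\tau'}$, then $n^2\|X_\tau\|_{\HS}^2\|X_{\tau'}\|^2\le Cz_n^2(U_\tau/U_{\tau'})^{1/2}\to0$. Hence, for $\tau\ne\tau'$,
\[
\esp_0\Lambda_\tau\Lambda_{\tau'}\le\esp[1_{G_\tau}1_{G_{\tau'}}(1+\nu)^n]\le\esp e^{n\nu}\le1+o(1).
\]

Now let $\tau=\tau'$. Since $0\le X^*\Pi X\le X^*X$, \eqref{X} and \eqref{mgf} give $\esp e^{tn\nu}\le\ell_n^{2t^2c^2+o(1)}$. Let $G$ be the event that both draws lie in $G_\tau$. On $G$, let $Q$ be the law of an $n$-sample from the density $q=pp'/((1+\nu)p_0)$. Then
\[
\esp_0\Lambda_\tau^2=\esp\big[1_G\,(1+\nu)^n\,Q(T_\tau\le(1+\eta)\mu_*)\big].
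\]
On $G$ we have $|p-p_0|\le o(1)p_0$ and, by \eqref{loc}, $\|(p-p_0)/\sqrt{p_0}\|_2\le CU^{-\sigma}\psi$. The same holds for $p'$. Thus $q\le C$, $|\nu|\le CU^{-2\sigma}\psi^2$, and
\[
\|q-p_0-(h+h')*g\|_2=o(U^{-\sigma}\psi).
\]
The mean of $T_\tau$ under $Q$ is therefore $\mu=\|1_S\,J_U*(h+h')\|_2^2+o(\psi^2)\le C\psi^2$.

Let $H$ be the event $\langle1_SJ_U*h,\,1_SJ_U*h'\rangle\ge-\eta\mu_*/4$. By \eqref{B} and Chebyshev's inequality, $\pr(H^c)\le C/U$. On $G\cap H$, \eqref{good} gives $\mu\ge(2-3\eta)\mu_*$. Apply Lemma~\ref{lem:T} with $x=(1-4\eta)cz_n$, noting that $v(m_\tau^2)\le v_\tau$. As $U$ exceeds every power of $\ell_n$, we get
\[
Q(T_\tau\le(1+\eta)\mu_*)\le\ell_n^{-(1-4\eta)^2c^2+o(1)} .
\]
Using Cauchy--Schwarz on $H^c$, we conclude that
\[
\esp_0\Lambda_\tau^2\le\ell_n^{c^2(1+8\eta)+o(1)}+CU^{-1/2}\ell_n^{4c^2+o(1)}=o(N).
\]
Hence $\esp_0\bar\Lambda^2\le1+o(1)$. A constant test has risk at most one, so \eqref{low} follows.
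\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:irr}}]
We add to a regular noise a sequence of narrow bumps that are far apart. An observation near the $j$th bump reveals $X$ to precision $2^{-j}$.

\emph{The noise.}
Let $g_0$ be the reflected gamma density on $(-\infty,0]$, with $\hat g_0(u)=(1+iu)^{-\sigma}$. Let $\phi\in C_c^\infty([-1,1])$ be an even density and $\phi_j=2^j\phi(2^j\cdot)$. Choose nondecreasing $R_i\ge1$ with $\int_{|x|>R_i}(f_0+g_0)\le2^{-i^2}$. Put
\[
x_0=0,\qquad x_{i+1}-x_i=y_i:=7(R_0+\dots+R_i),\qquad g=\pi_0g_0+\sum_{j\ge1}\pi_j\phi_j(\cdot-x_j),
\]
where $\pi_j=\delta2^{-js}$ for $j\ge1$ and $\pi_0=1-\sum_{j\ge1}\pi_j$.

The Fourier transform of the sum is at most $C\delta(1+|u|)^{-s}$ in modulus. So \eqref{poly} holds for small $\delta$. Fix an integer $M>s$. If $\varrho$ has vanishing moments of orders $1,\dots,M-1$, then $\|\phi_j-\phi_j*\varrho_W\|_1\le C\min(1,(2^j/W)^M)$. This gives \eqref{R} with $O(W^{-s})$, when $g_1$ is a smooth truncation of $\pi_0g_0$.

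If $f_0$ has an exponential moment, we can take $R_i=O(i^2)$, so that $x_i=O(i^4)$. Then $\Phi^g\in C^\infty$, and each derivative of the transform of the sum is $O(|u|^{-s'})$ for every $s'<s$. Thus (P) holds if $s>\sigma+2$.

\emph{Alternatives with distant mass.}
Let $i=\lceil\sqrt{2\log_2n}\rceil$, $R=R_i$ and $F=\bigcup_k[x_k-2R,x_k+2R]$. Reject if some observation falls outside $F$. Under $H_0$ this has probability at most $1/n$.

If $|x|>3R$, then one of $x$, $x+x_i$, $x+x_{i+1}$ is at distance more than $3R$ from all the $x_k$. For $x<-3R$ the first point is. For $x>3R$, suppose that $x+x_i$ and $x+x_{i+1}$ are within $3R$ of $x_k$ and $x_{k'}$. Then $k>i$ and $|x_{k'}-x_k-y_i|\le6R$. This forces $k'>k$, hence $x_{k'}-x_k\ge y_i+7R$, a contradiction.

Put $\vartheta=\int_{|x|>3R}f$. We have shown that $\pr_f(Y_1\notin F)\ge\pi_{i+1}\vartheta=n^{-o(1)}\vartheta$. So the test rejects with probability tending to one unless
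\begin{equation}\label{mass}
\vartheta\le n^{-1+1/(2s+3)} .
\end{equation}
From now on we assume \eqref{mass}, which $f_0$ also satisfies.

\emph{The other alternatives.}
For $i+2\le j\le2(\log_2n)/(2s+1)$, let $I_j=[x_j-4R,x_j+4R]$. When $|X|\le3R$, the observation lies in $I_j$ exactly when the noise comes from the $j$th bump. The rest of $f$ has mass $\vartheta$, so Young's inequality gives, for $p=f*g$,
\begin{equation}\label{window}
\|p1_{I_j}-\pi_j(f*\phi_j)(\cdot-x_j)\|_2\le2\vartheta\|g\|_2 .
\end{equation}
In particular, $\|p1_{I_j}\|_2\le C\pi_j$.

Let $T_j$ be the statistic of Proposition~\ref{prop:U} for the vectors $1_{I_j}(Y_k)\phi_j(\cdot-Y_k)\in\Lset_2$, centred at their null mean. Put $d_j=2^{j/2}\pi_j/n$. Their covariance operator satisfies
\[
\|\Gamma\|^2\le\|\Gamma\|_{\HS}^2\le\iint_{I_j^2}(\phi_j*\phi_j)^2(y-y')\,p(y)p(y')\,dy\,dy'\le C2^j\pi_j^2 .
\]
By \eqref{var}, $\var T_j\le C(d_j^2+d_j\mu_j)$, where $\mu_j=\esp_fT_j=\|\phi_j*((p-p_0)1_{I_j})\|_2^2$. Reject also if $T_j>d_j\log n$ for some $j$. This adds $O(1/\log n)$ to the first-type error.

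Let $f=f_0+h\in\cF(\tau,L)$ with $\|h\|_2\ge\psi_{n,\tau}$, and take $j=\lfloor2(\log_2n)/(4\beta+2s+1)\rfloor$. Since $\hat\phi\ge\cos1$ on $[-1,1]$,
\[
\|h*\phi_j*\phi_j\|_2^2\ge(\cos1)^4\big(\|h\|_2^2-4L2^{-2j\beta}\big)\ge\|h\|_2^2/C .
\]
Moreover $\pi_j\|h\|_2\ge n^{-1+1/(2s+2)}$ for large $n$, which dominates the bound in \eqref{mass}. Applying \eqref{window} to $f$ and $f_0$ gives
\[
\mu_j\ge\pi_j^2\|h\|_2^2/C\ge d_j(\log n)^2/C .
\]
By Chebyshev's inequality, the power tends to one uniformly.
\end{proof}

\appendix
\section{Technical proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:tail}}]
Put $h=\chi\zeta$. Splitting at $|u|=W/2$ and using \eqref{leak} gives
\begin{equation}\label{neg}
\int|\hat h(u)|^2(1+|u|)^{-2\sigma-2}du\le CW^{-2\sigma-2}\|\zeta\|_2^2 .
\end{equation}

Assume (R), and use the decomposition it provides. We have $|\hat g_2(u)|\,|1-\hat\varrho(u/W')|=o(W'^{-2\sigma})$. Taking $W'=|u|/t_0$ with $t_0$ large shows that $\hat g_2(u)=o(|u|^{-2\sigma})$.

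Let $W_i=2^iW_0$, with $W_0$ large and fixed. Set $h_0=h*\varrho_{W_0}$, $G_0=g_2*\varrho_{W_0}$ and, for $i\ge1$,
\[
h_i=h*(\varrho_{W_i}+\varrho_{W_{i-1}}),\qquad G_i=g_2*(\varrho_{W_i}-\varrho_{W_{i-1}}).
\]
The series $\sum_ih_i*G_i$ telescopes and converges to $h*g_2$ in $\Lset_2$. By (R), $\|G_i\|_1^{1/2}=\delta_iW_i^{-\sigma}$ with $\delta_i\to0$. By \eqref{neg},
\[
\|h_i\|_2\le C\min\{1,(W_i/W)^{\sigma+1}\}\|\zeta\|_2 .
\]

For $W_0$ large, there are compact sets $K\subset K'\subset S$ such that $\supp h_i\subset K$ and $1_K*|\varrho_{W_i}|\le C1_{K'}$ for all $i$. By (N), $1_{K'}\le Cf_0$. Since $0\le g_2\le g$, it follows that $1_K*|G_i|\le Cp_0$. Cauchy--Schwarz now gives
\[
|h_i*G_i|^2\le(|h_i|^2*|G_i|)\,(1_K*|G_i|)\le Cp_0\,(|h_i|^2*|G_i|).
\]
Therefore
\[
\|p_0^{-1/2}(h*g_2)\|_2\le C\sum_i\|h_i\|_2\|G_i\|_1^{1/2}\le CW^{-\sigma}\|\zeta\|_2\sum_i\delta_i\min\Big\{\Big(\frac W{W_i}\Big)^\sigma,\frac{W_i}W\Big\},
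\]
and the last sum tends to zero.

Assume instead (T) and (P). Take $g_1=\chi_0g$, where $\chi_0\in C_c^\infty$ has values in $[0,1]$ and equals $1$ near $0$. By (P), $g$ has a finite second moment, and the transforms of $xg$ and $x^2g$ are $O((1+|u|)^{-\sigma-1})$. The transforms of $\chi_0$ and $(1-\chi_0)/x^2$ are bounded and rapidly decreasing. Hence the same bound holds for the transforms of
\[
g_2=x^2g\cdot(1-\chi_0)/x^2\qquad\text{and}\qquad xg_2=xg-\chi_0\,xg .
\]
By (T), $1/p_0(x)\le C(1+x^2)$. Finally $x(h*g_2)=(xh)*g_2+h*(xg_2)$, and \eqref{neg} also holds for $xh$. This gives the bound $CW^{-\sigma-1}\|\zeta\|_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:delay}}]
By Lemma~\ref{lem:tail}, $\hat g_1(u)/\Phi^g(u)\to1$. For large $|u|$, consider the entire function $F_u(z)=\hat g_1(u+z)/\hat g_1(u)$. For real $t$, we have $|F_u(t)|\le C(1+|t|)^\sigma$ and $|F_u(t)|\to1$.

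Let $\chi_1\in C_c^\infty$ be equal to $1$ on $\supp g_1$. Then $F_u(z)=(2\pi)^{-1}\int F_u(t)\hat\chi_1(z-t)\,dt$, so $|F_u(z)|\le Ce^{C|z|}$ uniformly in $u$. By Montel's theorem, each sequence $|u|\to\infty$ has a subsequence along which $F_u\to F$ locally uniformly.

The limit has exponential type, $F(0)=1$, and $|F|=1$ on $\R$. Hence $F(z)\overline{F(\bar z)}=1$ everywhere, and $F$ has no zeros. Hadamard's factorization theorem gives $F(z)=e^{ia_0z}$ with $a_0$ real.

Define $a(u)=\operatorname{Im}F_u'(0)$ for large $|u|$, and $a(u)=0$ otherwise. This function is bounded and even, and tends to $a_0$ along the subsequence. This proves the first assertion. Along the same subsequence, $e^{iux}g_1(x)/\hat g_1(u)$ converges as a tempered distribution to the Dirac mass at $a_0$, by dominated convergence of the transforms $F_u$. So $a_0\in\supp g_1\subset\supp g$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sz}}]
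All factors are uniformly bounded, so the range $|u|\le\sqrt U$ contributes $O(\sqrt U)$. For $|u|>2CU$ we have $P_{U,u}=0$. This range contributes at most a constant times
\[
\int_{|u|>2CU}\int_{|u+t|\le CU}|\hat p_0(t)|^2dt\,du\le2CU\int_{|t|>CU}|\hat p_0|^2=o(U).
\]

Let $\varphi_U$ have type $(m,k)$. By Proposition~\ref{prop:delay}, for each $t$,
\[
\sup_{|u|\ge\sqrt U}\big|\varphi_U(u+t)-\theta(u)^km(u/U)e^{ikta(u)}\big|\to0 .
\]
Plancherel's formula and dominated convergence give, for $\phi\in\Lset_2$,
\[
\sup_{|u|\ge\sqrt U}\big\|[\varphi_U](\phi e_u)-\theta(u)^km(u/U)\,\phi(\cdot-ka(u))\,e_u\big\|_2\to0 .
\]
The convergence is uniform over compact subsets of $\Lset_2$. Since $a$ and the functions $m$ are bounded, the successive images of $p_0$ under the factors of $P_{U,u}$ stay in compact sets. We may thus apply the last display factor by factor. As $|\theta|=1$, the integrand of the lemma tends to zero uniformly on $\sqrt U\le|u|\le2CU$.
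\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:T}}]
Apply Proposition~\ref{prop:U} to $\xi_i=U^{-\sigma}1_D\,(K_U(\cdot-Y_i)-K_U*p_0)$, whose statistic is $U^{-2\sigma}T$. We have $\|\xi_i\|_2^2\le CU$ and
\[
0\le\Gamma\le U^{-2\sigma}\,1_D[\hat K_U]\,q\,[\hat K_U]^*1_D .
\]
Hence $\|\Gamma\|\le C$ and, by \eqref{HS},
\[
U^{4\sigma}\|\Gamma\|_{\HS}^2\le\frac1{2\pi}\int|\hat K_U(u)|^2\,\|1_D[\hat K_U](qe_u)\|_2^2\,du\le CU^b .
\]
If $\|q-p_0\|_2\to0$, replacing $q$ by $p_0$ changes the integral by $o(U^b)$. For $D=S$, Lemma~\ref{lem:sz} then shows that the middle expression equals
\[
\frac1{2\pi}\int|\hat K_U(u)|^4V(a(u))\,du+o(U^b)=\frac{1+o(1)}2\,v\big(m^2(\cdot/U)\big)^2 .
\]
All the assertions now follow from \eqref{var} and \eqref{dev}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:U}}]
Put $\bar\xi_i=\xi_i-\esp\xi_i$ and $Z_k=\sum_{i<k}\langle\bar\xi_i,\bar\xi_k\rangle$. Then
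\[
T-\mu=\frac2n\sum_i\langle\bar\xi_i,\esp\xi_1\rangle+\binom n2^{-1}\sum_kZ_k .
\]
The two terms are centred and uncorrelated. Their variances are at most $4\|\Gamma\|\mu/n$ and $\binom n2^{-1}\|\Gamma\|_{\HS}^2$, which proves \eqref{var}.

Under the further assumptions, the linear term exceeds $U^{-1/16}v/n$ in modulus with probability $O(U^{-1/8})$. The $Z_k$ are martingale differences. The sum of their conditional variances is
\[
Q=\sum_i(n-i)\langle\Gamma\bar\xi_i,\bar\xi_i\rangle+2\sum_{i<k}(n-k)\langle\Gamma\bar\xi_i,\bar\xi_k\rangle,\qquad\esp Q=\binom n2\|\Gamma\|_{\HS}^2 .
\]
Using $\tr\Gamma^2+\tr\Gamma^4\le CU$ and $U\le n$, we get
\begin{gather*}
\var Q\le C(n^3U^2+n^4U)\le Cn^4U,\\
\esp Z_k^4\le n\,\esp\langle\bar\xi_1,\bar\xi_2\rangle^4+3n^2\,\esp\langle\Gamma\bar\xi_1,\bar\xi_1\rangle^2\le Cn^2U^2 .
\end{gather*}
Freedman's inequality \cite{Fre}, applied to the supermartingale with increments $Z_k1\{Z_k\le y\}$, gives for all $t,w,y>0$
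\[
\pr\Big(\sum_kZ_k\ge t\Big)\le\exp\Big(-\frac{t^2}{2(w+yt)}\Big)+\pr(Q>w)+\sum_k\pr(Z_k>y).
\]
Take $t=\binom n2(x-U^{-1/16})v/n$, $w=\esp Q+n^2U^{3/4}$ and $y=nU^{3/8}$. The last two terms are $O(U^{-1/2})$. Moreover $t=(1-o(1))nxv/2$ and $w+yt\le(1+o(1))n^2v^2/4$. This proves \eqref{dev} for the upper tail. The lower tail follows on replacing $Z_k$ by $-Z_k$.
\end{proof}

\end{document}
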